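\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title{Step-by-Step Innovation Races at Low Interest Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the step-by-step innovation duopoly of Schumpeterian growth theory, with quadratic research costs and an unbounded technology gap, as the interest rate vanishes. For linear costs with a cap on research, Liu, Mian and Sufi proved that markets become monopolized in this limit. For quadratic costs the question has been examined numerically. We prove that a monopolizing sequence of equilibria exists if and only if the range of flow profits exceeds the cost of offsetting technology diffusion. All equilibria monopolize when dominance raises joint profit by a sufficiently large multiple of that cost, and we find the exact threshold when steps are small and diffusion is slow. Below the threshold there is a second equilibrium in which the firms are level almost all the time. In particular, the symmetric Markov perfect equilibrium is not unique, and low interest rates need not lead to concentration. Two examples illustrate the parameter regions.
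\end{abstract}

\section{Introduction}
We study a perpetual race between two patient firms. Each firm pays to control the Poisson intensity of its next innovation, flow profits depend on the number of steps between the firms, and diffusion slowly pulls the follower toward the leader. Our goal is to describe the long-run distribution of the gap, over all symmetric Markov perfect equilibria, when the interest rate is small.

This step-by-step model goes back to Aghion, Harris, Howitt and Vickers \cite{AHHV}. Its variants are a standard tool for relating competition to growth \cite{ABBGH,AA}. The decline of interest rates over recent decades, together with rising concentration and slower productivity growth, raises some basic questions about it. Does patience allow a leader to pull away for good? If so, does this happen in every equilibrium? And is there only one equilibrium, so that comparative statics in the interest rate are unambiguous?

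The closest work is that of Liu, Mian and Sufi \cite{LMS}. Under restrictions on the parameters, they prove that as the interest rate tends to zero, the gap diverges, followers stop investing, and growth tends to the rate generated by diffusion alone. Their proof assumes a linear cost with a maximal intensity, so that an equilibrium is described by two cutoffs. They treat quadratic costs in an example where the race ends at a lead of two steps, and otherwise numerically. The subsequent studies \cite{CGL21,CGL23} are quantitative. The quadratic cost is the usual specification in this literature, but it leads to an infinite system of coupled nonlinear equations whose solutions may blow up as the interest rate vanishes. To our knowledge, it has remained open whether the limit theorem holds for this system and whether its solution is unique.

We address both questions. Let $c(\kappa)$ be the flow cost of innovating at exactly the diffusion rate $\kappa$. Theorem~\ref{thm:exist} shows that monopolizing equilibria exist if and only if the range of flow profits exceeds $c(\kappa)$. Whether \emph{all} equilibria monopolize depends on a different quantity, the gain $D$ in joint profit from replacing two level firms by a dominant one. Theorem~\ref{thm:all} proves that they do when $D$ is large relative to $c(\kappa)$. This gives the conclusion of \cite{LMS} under quadratic costs for every step size. Theorem~\ref{thm:comp} shows that if $D<c(\kappa)$ and steps are small, there is an equilibrium in which the gap is zero almost all the time. Uniqueness therefore fails. For small steps and slow diffusion, $D=c(\kappa)$ is the exact threshold (Corollary~\ref{cor:sharp}).

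The proofs rest on two facts about the Bellman equations. First, once the leader's intensity is large, the ratio of the follower's intensity to the leader's decays geometrically in the gap, until the follower has almost no value left. Second, a suitably shifted sum of the two firms' values is nearly conserved across such a stretch, although each value changes by an amount of leading order.

The discouragement of a trailing firm is familiar from Harris and Vickers \cite{HV}, and its amplification by patience is the mechanism proposed in \cite{LMS}. The idea that a duopoly drifts toward higher joint value is due to Budd, Harris and Vickers \cite{BHV}, who use expansions for large discount rates or large noise, together with simulations. Multiple equilibria are known in other dynamic oligopoly models, such as the learning model of \cite{BDKS} and the discrete choice games of \cite{BJ}. Our setting differs in having unbounded intensities, an unbounded state space and a vanishing discount rate.

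Section~\ref{sec:model} sets up the game, and Section~\ref{sec:main} states the main results. Section~\ref{sec:ex} evaluates the conditions in two examples, and Section~\ref{sec:disc} describes the cases that we do not cover. All proofs are collected in Appendix~\ref{sec:proofs}.

\medskip
\noindent\textit{List of model parameters.}\\
-- $r$: the interest rate;\\
-- $\kappa$: the rate at which the follower gains a step by diffusion;\\
-- $\lambda$: the productivity factor of one step;\\
-- $\pi_s$: the flow profit of a firm that is $s$ steps ahead;\\
-- $\Pi$: the range of flow profits;\\
-- $D$: the gain in joint profit from dominance;\\
-- $\eps$: the largest change in profit caused by one step.

\section{The Innovation Race}\label{sec:model}
\subsection{Model setup}
Fix $r,\kappa>0$ and $\lambda>1$. The state of a firm is its lead $s\in\mathbb Z$, so its rival is in state $-s$. The firm earns $\pi_s$ per unit of time, where $(\pi_s)_{s\in\mathbb Z}$ is nondecreasing, bounded and not constant. By paying the flow cost
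\[c(\eta)=\eta^2/2,\]
it advances one step at rate $\eta\ge0$. Any other coefficient in $c$ can be absorbed into the unit of profit. A firm that is strictly behind also advances one step at rate $\kappa$, free of charge. Each step multiplies the firm's productivity by $\lambda$, and payoffs are discounted at rate $r$. Writing $\pi_{\pm\infty}$ for the limits of the profit sequence, we set
\[
\Pi:=\pi_\infty-\pi_{-\infty},\qquad D:=\pi_\infty+\pi_{-\infty}-2\pi_0,\qquad \eps:=\sup_s\,(\pi_{s+1}-\pi_s).
\]

\subsection{Equilibrium and steady state}
\begin{definition}
An \emph{equilibrium} is a bounded sequence $(v_s)_{s\in\mathbb Z}$ such that, with $\eta_s:=(v_{s+1}-v_s)^+$,
\begin{equation}\label{bellman}
rv_s=\pi_s+\tfrac12\eta_s^2+\kappa1_{\{s<0\}}(v_{s+1}-v_s)-\big(\eta_{-s}+\kappa1_{\{s>0\}}\big)(v_s-v_{s-1}),\qquad s\in\mathbb Z.
\end{equation}
\end{definition}
By the usual verification argument, \eqref{bellman} says that the bounded Markov strategy $\eta$ is a best response to itself from every state, with value $v$. Since a firm may always do nothing, $\pi_{-\infty}\le rv_s\le\pi_\infty$. The next statement is of a standard kind (cf.\ \cite{AA}), and we prove it in a form needed later.

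\begin{proposition}\label{prop:basic}
An equilibrium exists for every $r>0$. In every equilibrium, $v$ is nondecreasing.
\end{proposition}

It follows that $\eta_s\to0$ as $|s|\to\infty$. The gap is therefore a birth and death chain on $\{0,1,\dots\}$ with a unique stationary law $\mu$, given by
\[
2\eta_0\mu_0=(\kappa+\eta_{-1})\mu_1,\qquad \eta_s\mu_s=(\kappa+\eta_{-s-1})\mu_{s+1},\quad s\ge1.
\]
The steady-state growth rate of productivity is $g:=\ln\lambda\sum_{s\ge1}\mu_s(\kappa+\eta_{-s})$.

\begin{definition}
A sequence of equilibria with $r\to0$, all other parameters being fixed, is \emph{monopolizing} if $\mu_s\to0$ for every $s$ and $g\to\kappa\ln\lambda$.
\end{definition}
In words, the gap diverges in probability and the average research intensity of followers vanishes.

\section{Market Structure as the Interest Rate Vanishes}\label{sec:main}
\subsection{Existence of Monopolizing Equilibria}
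To keep its lead against a passive follower, a firm must innovate at rate $\kappa$ on average. Our first result says that monopolization is possible exactly when this is better than trailing forever.

\begin{theorem}\label{thm:exist}
Let $\kappa$ and $(\pi_s)$ be given.
\begin{itemize}
\item[(i)] If $\Pi>c(\kappa)$, one can choose an equilibrium for every small $r$ so that the resulting family is monopolizing as $r\to0$.
\item[(ii)] If $\Pi\le c(\kappa)$, there is $\theta<1$ such that, for all small $r$, every equilibrium satisfies $\mu_s\le2\theta^s$ for all $s$. In particular, no sequence of equilibria is monopolizing.
\end{itemize}
\end{theorem}

\begin{remark}
The profit $\pi_0$ of level firms does not enter the criterion. In the equilibria of part (i), $\eta_0$ is of order $1/r$, so level firms separate almost at once. A leader who lets the gap close obtains an expensive contest, not the flow $\pi_0$. It may thus defend its lead even when $\pi_\infty-c(\kappa)<\pi_0$.
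\end{remark}

\subsection{Monopolization in Every Equilibrium}
We next ask when no other outcome is possible.

\begin{theorem}\label{thm:all}
Every sequence of equilibria with $r\to0$ is monopolizing in each of the following cases:
\begin{itemize}
\item[(i)] $\pi_s+\pi_{-s}\le\pi_\infty+\pi_{-\infty}$ for all $s$, and $D\ge100\,c(\kappa)$;
\item[(ii)] $D>25\,c(\kappa)+4\eps$;
\item[(iii)] $D>c(\kappa)+4\eps$ and $\Pi\ge250\,c(\kappa)$.
\end{itemize}
\end{theorem}

\begin{remark}
Case (i) puts no restriction on the step size, and its first condition holds for the Bertrand profits of \cite{AHHV,LMS}; see Section~\ref{sec:ex}. We have not optimized the constants $100$, $25$ and $250$. The coefficient of $c(\kappa)$ in the first condition of (iii) is optimal, as we now show.
\end{remark}

\subsection{Competitive Equilibria and Multiplicity}
To speak of small steps, we let profit be a fixed function of log relative productivity:
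\begin{equation}\label{profile}
\pi_s=P(s\ln\lambda),\qquad P:\mathbb R\to\mathbb R\ \text{bounded, continuous and strictly increasing}.
\end{equation}
Then $\Pi$ and $D$ do not depend on $\lambda$, we have $D<\Pi$, and $\eps\to0$ as $\lambda\downarrow1$.

\begin{theorem}\label{thm:comp}
Assume \eqref{profile} and $D<c(\kappa)$. For every $\omega>0$ there is $\lambda_0>1$ such that, for each $\lambda\in(1,\lambda_0)$ and all sufficiently small $r$, some equilibrium satisfies $\mu_0\ge1-\omega$.
\end{theorem}

Combining the three theorems gives the following.

\begin{corollary}\label{cor:sharp}
Assume \eqref{profile}, fix $P$ and $\kappa$, and let $\lambda$ be sufficiently close to $1$.
\begin{itemize}
\item[(i)] If $D<c(\kappa)<\Pi$, there are at least two equilibria for all small $r$. One family is monopolizing, and the other has $\mu_0\ge0.99$.
\item[(ii)] If $\Pi\ge250\,c(\kappa)$ and $D\neq c(\kappa)$, then every sequence of equilibria with $r\to0$ is monopolizing if and only if $D>c(\kappa)$.
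\end{itemize}
\end{corollary}

\begin{remark}
The condition $D>c(\kappa)$ reads
\[\pi_\infty+\pi_{-\infty}-c(\kappa)>2\pi_0 .\]
The left side is the joint flow payoff under dominance, net of the cost of holding the lead. The right side is the joint flow payoff of two level firms that do no research. In the regime of part (ii), monopolization is thus possible when it is privately worth defending, and it is unavoidable when it is jointly profitable. Note also that the range in part (i) is nonempty for every $P$.
\end{remark}

\section{Examples}\label{sec:ex}
\subsection{Example 1}
Consider Bertrand competition with unit expenditure and elasticity of substitution $\sigma>1$, as in \cite{AHHV,LMS}. A firm with market share $m$ earns $m/(\sigma(1-m)+m)$, and its share increases continuously from $0$ to $1$ with its log relative productivity. Hence \eqref{profile} holds, $\pi_s+\pi_{-s}\le1$, and
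\[\Pi=1,\qquad \pi_0=\frac1{\sigma+1},\qquad D=\frac{\sigma-1}{\sigma+1}.\]
For every $\sigma$ and $\lambda$, monopolizing equilibria exist if and only if $c(\kappa)<1$. All equilibria monopolize if $c(\kappa)\le D/100$.

For instance, take $\sigma=3$ and $\lambda$ close to $1$. All equilibria monopolize if $c(\kappa)<1/50$, and there are multiple equilibria at low rates if $1/2<c(\kappa)<1$. When $1/2<c(\kappa)<3/4$, the competitive equilibrium survives although a permanent leader would earn more than a level firm.

\subsection{Example 2}
Let $P(z)=(1+e^{-z})^{-\gamma}$ with $\gamma>0$, so that $\Pi=1$ and $D=1-2^{1-\gamma}$. For $\gamma=1$ the firms split a fixed profit. Then $D=0$, and multiplicity occurs for small steps whenever $c(\kappa)<1$, however slow the diffusion. If $c(\kappa)=1/250$, the threshold of Corollary~\ref{cor:sharp}(ii) is
\[\gamma^*=1+\log_2(250/249)\approx1.006.\]
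Here a small change in the profit function decides whether low rates force concentration.

\section{Discussion of the remaining cases}\label{sec:disc}
Theorem~\ref{thm:exist} covers all parameters, but our description of when \emph{all} equilibria monopolize does not. For small steps, it leaves out the boundary $D=c(\kappa)$ and the region where $c(\kappa)<D\le25\,c(\kappa)$ and $\Pi<250\,c(\kappa)$. There the follower may invest less than the leader away from any intense contest, and the monotonicity used in Lemma~\ref{lem:joint} is not available. For large steps we give only sufficient conditions.

The results concern the limit $r\to0$. They do not say how small $r$ must be, and hence do not decide whether a given calibration has several equilibria. Finally, identity \eqref{J} below uses both the quadratic cost and the fact that followers catch up one step at a time. Other costs and faster forms of catch-up would need further arguments.

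\appendix
\section{Proofs}\label{sec:proofs}
After replacing $(r,\eta,v,\pi)$ by $\big(r/\kappa,\ \eta/\kappa,\ (v-\pi_{-\infty}/r)/\kappa,\ (\pi-\pi_{-\infty})/\kappa^2\big)$, we may assume throughout that
\[\kappa=1,\qquad c(\kappa)=\tfrac12,\qquad \pi_{-\infty}=0,\qquad \pi_\infty=\Pi.\]

\subsection{Proof of Proposition~\ref{prop:basic}}
For $s\ge0$, let $v_s$ and $w_s$ denote the values of the leader and the follower at gap $s$. It is useful to allow $v_0\ne w_0$. Put
\[p_s=v_{s+1}-v_s,\qquad q_{s+1}=w_s-w_{s+1},\qquad X_s=\pi_s-rv_s,\qquad Y_s=rw_s-\pi_{-s}.\]
Away from the origin, \eqref{bellman} becomes
\begin{equation}\label{outer}
X_s+\tfrac12(p_s^+)^2-(1+q_s^+)p_{s-1}=0,\qquad -Y_s+q_s+\tfrac12(q_s^+)^2-p_s^+q_{s+1}=0,\qquad s\ge1.
\end{equation}
A bounded solution of \eqref{outer} is an equilibrium exactly when
\begin{equation}\label{origin}
v_0=w_0\quad\text{and}\quad Y_0=h,\qquad\text{where }h:=\tfrac12(p_0^+)^2-p_0^+q_1.
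\end{equation}
Fix $K\ge\max\{\Pi,2\}$. Let $\mathcal K$ be the set of pairs of sequences with $\Pi-K\le rv_s\le\Pi$ and $0\le rw_s\le\Pi$ for all $s\ge0$, with the product topology.

\begin{lemma}\label{lem:fix}
(a) Let $\Phi:\mathcal K\to[(\Pi-K)/r,\Pi/r]\times[0,\Pi/r]$ be continuous. Then \eqref{outer} has a solution in $\mathcal K$ with $(v_0,w_0)=\Phi(v,w)$.

(b) If a solution in $\mathcal K$ has $p_0,q_1\ge0$, then all $p_s$ and $q_s$ are nonnegative. This hypothesis holds if $v_0=w_0$ and $\sgn h=\sgn Y_0$.
\end{lemma}

\begin{proof}
(a) Map $(v_0,w_0)$ to $\Phi(v,w)$. For $s\ge1$, add the two left sides of \eqref{outer} to $v_s$ and $w_s$ respectively, and project back onto their intervals. This continuous self-map of $\mathcal K$ has a fixed point by the Schauder--Tychonoff theorem. Each left side is $\le0$ when its variable is at the top of its interval, and $\ge0$ when it is at the bottom. Hence both vanish at the fixed point.

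(b) We cannot have $p_s<0$ and $X_s\ge0$. Indeed, these imply $X_{s+1}>0$, and then \eqref{outer} gives $p_s>0$. Nor can we have $q_{s+1}<0$ and $Y_s\ge0$. These imply $Y_{s+1}>0$, so $q_{s+2}<0$ by \eqref{outer}, and inductively $q_j<0$ and $Y_j\ge Y_{s+1}$ for all $j>s$. Boundedness then gives $q_j\to0$, so $Y_j\to0$ by \eqref{outer}, a contradiction.

By \eqref{outer}, $p_{s-1}\ge0>p_s$ implies $X_s\ge0$, and $q_s\ge0>q_{s+1}$ implies $Y_s\ge0$. This proves the first claim. For the second, $p_0<0$ would give $h=0$ and $X_0=-Y_0=0$, while $q_1<0$ would give $h\ge0$ and $Y_0\ge0$.
\end{proof}

To prove Proposition~\ref{prop:basic}, take $\Phi=(z,z)$, where $z$ is the projection of $w_0+h-Y_0$ onto $[0,\Pi/r]$. We have $h-Y_0\ge0$ when $v_0=w_0=0$, and $h-Y_0\le0$ when $v_0=w_0=\Pi/r$. The fixed point therefore satisfies \eqref{origin}. Every equilibrium lies in $\mathcal K$, and it is monotone by Lemma~\ref{lem:fix}(b).\qed

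\subsection{Estimates for monotone solutions}
A solution of \eqref{outer} in $\mathcal K$ is called \emph{monotone} if all $p_s,q_s\ge0$. We then write $a_s=p_s$ and $b_s=q_s$ for the intensities of the leader and the follower. For $s\ge1$,
\begin{align}
(1+b_s)a_{s-1}&=X_s+\tfrac12a_s^2,\label{L}\\
a_sb_{s+1}&=b_s+\tfrac12b_s^2-Y_s.\label{F}
\end{align}
In this subsection $\pi$ and $K$ are fixed, all solutions are monotone, and asymptotic notation refers to $r\to0$. Set
\[x_s=\Pi-rv_s,\qquad y_s=rw_s.\]
Then $x_s-x_{s+1}=ra_s$ and $y_{s-1}-y_s=rb_s$. Moreover $X_s=x_s-(\Pi-\pi_s)$ and $Y_s=y_s-\pi_{-s}$ lie in $[-K,K]$, and $a_s,b_s\le K/r$. As $s\to\infty$ we have $a_s,b_s\to0$, so $x_s,y_s\downarrow0$ by \eqref{L} and \eqref{F}. We record four groups of consequences.

\smallskip\noindent\emph{Backward bounds.} By \eqref{L} and backward induction from infinity,
\begin{equation}\label{back}
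a_{s-1}\le X_s+\tfrac12a_s^2,\qquad\text{and}\qquad x_s\le\tfrac12\ \Longrightarrow\ a_j\le1-\sqrt{1-2x_s}\ \text{ for all }j\ge s-1.
\end{equation}

\noindent\emph{The shifted joint value.} Eliminating $a_sb_{s+1}$ between \eqref{F} and \eqref{L} at $s+1$ gives
\begin{equation}\label{J}
(1+b_s)^2=a_{s+1}^2-2a_s+1+2(X_{s+1}+Y_s).
\end{equation}
Hence, uniformly in $s\ge1$,
\begin{equation}\label{ba}
b_s\le a_{s+1}+2\sqrt K,\qquad |b_s-a_{s+1}|=O(r^{-1/2}).
\end{equation}
Define
\[J_s:=x_{s+2}-y_s=\Pi-r(v_{s+2}+w_s),\qquad \ell:=\lceil r^{-1/4}\rceil.\]
Since $J_s-J_{s-1}=r(b_s-a_{s+1})$, we obtain
\begin{equation}\label{slow}
J_s-J_t=o(1)\quad\text{whenever }|s-t|=O(\ell).
\end{equation}

\noindent\emph{The intensity ratio.} When $a_s>0$, put $u_s=b_{s+1}/a_s$. If $a_{s-1}>0$ and $4X_s\le(1+b_s)a_{s-1}$, then \eqref{L} and \eqref{F} give
\begin{equation}\label{contr}
a_s^2\ge\tfrac32(1+b_s)a_{s-1},\qquad u_s\le\tfrac23u_{s-1}-Y_s/a_s^2.
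\end{equation}
This applies in particular when $a_{s-1}\ge4K$. In the other direction, whenever $a_{s-1}>0$ we have $a_s^2\le2u_{s-1}a_{s-1}^2+2a_{s-1}+2K$. As $K\ge2$, this yields
\begin{equation}\label{grow}
a_s\le\big(2u_{s-1}+\tfrac13\big)^{1/2}\max\{a_{s-1},4K\}.
\end{equation}
By \eqref{F}, $Y_s\ge\delta>0$ implies
\begin{equation}\label{bmin}
b_s\ge\beta_\delta:=\sqrt{1+2\delta}-1,\qquad \frac{1+b_s/2}{1+b_s}\le\theta_\delta:=\frac{1+\beta_\delta/2}{1+\beta_\delta}<1.
\end{equation}

\noindent\emph{Stationary identities.} In an equilibrium, put $R_0=2\mu_0a_0^2$, and for $s\ge1$ put $R_s=\mu_sa_s^2$ and $Q_s=\mu_sb_s(1+b_s)$. By detailed balance, $Q_{s+1}=u_sR_s$ whenever $a_s>0$, and for $s\ge1$,
\begin{equation}\label{RQ}
R_{s-1}=\mu_s(1+b_s)a_{s-1}=\mu_s\big(X_s+\tfrac12a_s^2\big),\qquad Q_s-Q_{s+1}=\mu_s\big(Y_s+\tfrac12b_s^2\big).
\end{equation}
In particular,
\begin{equation}\label{Qdec}
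Y_s\ge\delta\quad\Longrightarrow\quad Q_{s+1}\le\theta_\delta Q_s\ \text{ and }\ \mu_s\le Q_s/\beta_\delta.
\end{equation}

The first lemma says that a follower with little value cannot cost the leader much more than $c(\kappa)$.

\begin{lemma}\label{lem:cheap}
For every $\zeta>0$ there is $C_\zeta$, depending only on $\zeta$, such that for small $r$,
\[x_{s+2}\le\tfrac12+\zeta+C_\zeta y_s\qquad\text{for all }s\ge0.\]
\end{lemma}

\begin{proof}
Choose $S\ge1$ with $\Pi-\pi_S\le\zeta/4$, and put $\theta=(1+\zeta/2)^{-1/2}$. If $j\ge S$ and $x_j\ge(1+\zeta)/2$, then $2X_j\ge\theta^{-2}$. By \eqref{L},
\[a_j^2\le2a_{j-1}-\theta^{-2}+2a_{j-1}b_j\le(\theta a_{j-1}+b_j/\theta)^2.\]
Let $s\ge S$ satisfy $x_{s+2}\ge(1+\zeta)/2$, and let $t$ be the last index with $x_t\ge(1+\zeta)/2$. Taking square roots, summing over $s+2<j\le t$ and using \eqref{ba}, we get
\[(1-\theta)\sum_{j=s+2}^ta_j\le a_{s+2}+\frac1\theta\sum_{j=s+3}^tb_j\le\frac{y_s}{\theta r}+O(r^{-1/2}).\]
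Thus $x_{s+2}\le(1+\zeta)/2+y_s/(\theta(1-\theta))+o(1)$ for all $s\ge S$. For $s<S$, \eqref{slow} gives $x_{s+2}=J_s+y_s\le x_{S+2}+y_s+o(1)$. We may take $C_\zeta=1+1/(\theta(1-\theta))$.
\end{proof}

The next lemma shows that a large intensity quickly exhausts the follower's value.

\begin{lemma}\label{lem:bound}
Let $\delta>0$ and $L\ge4K$. There is $M$, depending only on $\delta$ and $L$, with the following property for small $r$. If $s\le m$, if $Y_j\ge\delta$ for $s<j\le m+1$, and if either $a_m\le L$ or $m\ge s+\ell$, then $a_s\le M$.
\end{lemma}

\begin{proof}
Assume $a_s>L$. For $s<j\le m$ with $a_{j-1}>L$, \eqref{contr} gives $u_j\le\frac23u_{j-1}$ and $a_j^2\ge u_{j-1}a_{j-1}^2$. If $a_j>L$ on all of $[s,m]$, then $m\ge s+\ell$ and
\[\beta_\delta r/K\le u_m\le(2/3)^\ell K/(rL),\]
which is false for small $r$. So there is a first $n\in(s,m]$ with $a_n\le L$. Then $u_{n-i}\ge(3/2)^i\beta_\delta/L$ for $0\le i\le n-s$, and
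\[a_s\le L\prod_{i\ge1}\max\Big\{1,\big((3/2)^i\beta_\delta/L\big)^{-1/2}\Big\}=:M<\infty.\qedhere\]
\end{proof}

We now bound the joint value from below.

\begin{lemma}\label{lem:joint}
Along any sequence of monotone solutions with $r\to0$, we have $\limsup J_0\le25/2$. If $\liminf x_0\ge62$, then $\limsup J_0\le1/2$.
\end{lemma}

\begin{proof}
Fix $\zeta,\delta\in(0,1/4)$ with $2C_\zeta\delta\le\zeta$. Choose $S\ge1$ with $\Pi-\pi_S\le\delta/2$ and $\pi_{-S}\le\delta$. Let $t\ge S$ be the first index with $y_t\le2\delta$, and put $T=t-3\ell$. Then $Y_j\ge\delta$ for $S\le j<t$, and $J_t\le\frac12+2\zeta$ by Lemma~\ref{lem:cheap}.

If $T\le S$, then $J_0\le\frac12+2\zeta+o(1)$ by \eqref{slow}, which suffices for both claims. Assume $T>S$. By \eqref{slow},
\begin{equation}\label{JT}
J_0=J_S+o(1),\qquad J_T\le\tfrac12+2\zeta+o(1)<1.
\end{equation}
Lemma~\ref{lem:bound} gives $a_j\le M$ for $S\le j\le T+2\ell-2$, and \eqref{back} gives $a_j=O(1)$ for $j<S$.

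\smallskip\noindent\emph{Step 1. If $S\le s\le T$ and $A:=\sqrt{2x_s}\ge5$, then $a_s,a_{s+1}\le A$.}

For $s\le j\le s+\ell+1$ we have $x_{j+1}=x_s-o(1)$, so $X_j\le A^2/2\le X_{j+1}+Y_j$. By \eqref{L} and \eqref{J},
\begin{equation}\label{two}
2(1+b_j)a_{j-1}\le A^2+a_j^2,\qquad (1+b_j)^2\ge A^2+1-2a_j+a_{j+1}^2.
\end{equation}
We claim that $a_j\le A$ implies $a_{j-1}\le A$ for $s<j\le s+\ell$. If $a_{j+1}^2\ge2a_j-1$, then $1+b_j\ge A$ and the claim follows from \eqref{two}. Otherwise $a_{j+1}^2<2a_j-1\le2A-1\le(3A/5)^2$. Then \eqref{two} at $j+1$ gives
\[2a_jb_{j+1}<A^2,\qquad b_{j+1}(2+b_{j+1})\ge A^2-\tfrac65A\ge\tfrac23A\big(2+\tfrac23A\big).\]
Hence $b_{j+1}\ge2A/3$ and $a_j<3A/4$. Now \eqref{two} at $j$ gives $1+b_j\ge A-\frac34$, and so $a_{j-1}\le\frac{25}{32}A^2/(A-\frac34)\le A$. This proves the claim.

Consequently, if $a_s$ or $a_{s+1}$ exceeds $A$, then $a_j>A$ for $s<j\le s+\ell$. In that case \eqref{two} gives $a_j^2\ge(1+b_j)a_{j-1}$. By \eqref{F} and \eqref{bmin}, $u_j\le\theta_\delta u_{j-1}$ for $s+1<j\le s+\ell$. This is impossible for small $r$, because $u_{s+1}\le(M+2\sqrt K)/5$ and $u_{s+\ell}\ge\beta_\delta/M$.

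\smallskip\noindent\emph{Step 2. The first bound.}
Suppose $S<s\le T$ and $J_{s-1}\ge25/2$. Then $x_s\ge25/2$, so Step 1 applies and $2a_s+2a_{s+1}\le4A\le A^2$. By \eqref{two}, $b_s\ge a_{s+1}$, that is, $J_s\ge J_{s-1}$. Iterating would contradict \eqref{JT}. Thus $J_s<25/2$ on $[S,T]$, which proves the first claim.

\smallskip\noindent\emph{Step 3. The second bound.}
Now $x_{S+2}=x_0-o(1)\ge61$, and we may assume $J_S>1/2$. Suppose $S<s\le T$ and $x_s\ge25$, so that $A>7$. By Step 2, $y_s\ge x_s-25/2-o(1)$, and hence $X_{s+1}+Y_s\ge A^2-13$. By \eqref{J} and Step 1,
\[(1+b_s)^2\ge a_{s+1}^2+2A^2-2A-25\ge\big(1+\tfrac43a_{s+1}\big)^2.\]
The last inequality holds because $a_{s+1}\le A$ and $\frac{11}9A^2-\frac{14}3A\ge26$ for $A\ge7$. Therefore
\[J_s-J_{s-1}\ge\tfrac13(x_{s+1}-x_{s+2})\ge0.\]
If this holds at all indices in $(S,s]$, then $x_{s+2}\ge x_{S+2}-3(J_s-J_S)\ge61-36=25$. By induction it holds on all of $(S,T]$. Hence $J_S\le J_T$, and the claim follows from \eqref{JT} since $\zeta$ is arbitrary.
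\end{proof}

The last two lemmas concern the behavior near the origin.

\begin{lemma}\label{lem:disc}
Consider a sequence of monotone solutions with $r\to0$.
\begin{itemize}
\item[(a)] Suppose $a_0\to\infty$ and $b_1\le a_0$. If $ra_0\to0$, then $\limsup(x_0+y_0)\le1/2$.
\item[(b)] If the solutions are equilibria and $a_0\to\infty$, the sequence is monopolizing.
\item[(c)] Suppose $a_0=O(1)$ and, for each fixed $s$, eventually $a_s>0$ and $u_s\le(2/3)^s$. Then $y_0\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
In (b), \eqref{origin} gives $b_1=a_0/2-Y_0/a_0\le a_0$ eventually. In both (a) and (b), let $m$ be the first index with $a_m<4K$. Then \eqref{contr} holds for $1\le s\le m$. In particular $a_s^2\ge a_{s-1}$ there, so $m\to\infty$.

(a) By \eqref{contr}, $u_s\le\bar u_s$ for $s\le m$, where $\bar u_0=1$ and $\bar u_s=\frac23\bar u_{s-1}+\pi_{-s}$. The sequence $\bar u$ does not depend on $r$ and tends to $0$. By \eqref{grow}, $\sum_{s\le m}(a_s+b_{s+1})=O(a_0)$. Also $b_{m+1}\le4K\bar u_m\to0$, so $y_{m+1}\to0$ by \eqref{F}. Hence $y_0=y_{m+1}+O(ra_0)\to0$. Since $x_0=x_2+O(ra_0)$, Lemma~\ref{lem:cheap} completes the proof.

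(b) By \eqref{contr} and \eqref{RQ}, $R_{s-1}\le\frac23R_s$ for $1\le s\le m$. Since $R_m\le16K^2$, we get $\mu_s\le R_s\to0$ for each fixed $s$. Moreover $Q_1=u_0R_0\to0$. Summing the second identity in \eqref{RQ} gives
\[\tfrac12\sum_{s\ge1}\mu_sb_s^2\le Q_1+\sum_{s\ge1}\mu_s\pi_{-s}\to0.\]
Hence $g/\ln\lambda=1-\mu_0+\sum_{s\ge1}\mu_sb_s\to1$.

(c) By \eqref{grow}, there is $C$ independent of $s$ such that $\limsup a_s\le C$ for each fixed $s$. So $\limsup b_{s+1}\le C(2/3)^s$. By \eqref{F}, $y_0=y_s+o(1)\le\pi_{-s}+b_s+b_s^2/2+o(1)$. Let $r\to0$ and then $s\to\infty$.
\end{proof}

\begin{lemma}\label{lem:level}
Suppose a sequence of monotone solutions with $r\to0$ satisfies $v_0=w_0$, $a_0=O(1)$ and $h>0$. Then $\limsup y_0\le\pi_0+2\eps$.
\end{lemma}

\begin{proof}
Suppose instead that $y_0\to\rho>\pi_0+2\eps$ along a subsequence. We show that for each fixed $s$, eventually $a_s>0$ and $u_s\le\frac12(2/3)^s$. For $s=0$ this follows from $h>0$.

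Assume it for all indices below $s$. By \eqref{grow}, $b_1,\dots,b_s$ are bounded, so $y_s\to\rho$ and eventually $Y_s\ge2\eps$. By \eqref{F}, $b_s(1+b_s)\ge2\eps$. Since $rv_s\ge y_0$, we obtain
\[(1+b_s)a_{s-1}=\frac{b_s(1+b_s)}{u_{s-1}}\ge4\eps(3/2)^{s-1}\ge4\eps(s-2)\ge4X_s.\]
Now \eqref{contr} completes the induction. Lemma~\ref{lem:disc}(c) then gives $\rho=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}
\begin{proof}
(i) We force a large intensity at the origin and then show that the constraint is slack. Let $K=3+\Pi+C_1\Pi$, where $C_1$ is the constant of Lemma~\ref{lem:cheap} for $\zeta=1$. Put $N=r^{-1/2}$ and $\hat a=\max\{p_0,N\}$. For small $r$ we have $0<\hat a/2-Y_0/\hat a\le\hat a$ on $\mathcal K$. Lemma~\ref{lem:fix}(a) provides a solution of \eqref{outer} with
\[
v_0=\max\Big\{\frac{\Pi-K}r,\ \min\{w_0,\,v_1-N\}\Big\},\qquad
w_0=\min\Big\{\frac\Pi r,\ w_1+\frac{\hat a}2-\frac{Y_0}{\hat a}\Big\}.
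\]
It has $p_0\ge0$ and $0\le q_1\le\hat a$, so it is monotone.

Suppose $v_0>\min\{w_0,v_1-N\}$. Then $v_0=(\Pi-K)/r<w_0$, so $x_0=K$ and $a_0<N$. Thus $b_1\le N$, and $a_1=O(N)$ by \eqref{L}. Hence $x_2=K-o(1)$, whereas Lemma~\ref{lem:cheap} gives $x_2\le\frac32+C_1\Pi$. So for small $r$ we have $v_0=\min\{w_0,v_1-N\}$. In particular $\hat a=a_0\ge N$ and $b_1\le a_0$.

Suppose next that $v_0<w_0$ along a sequence $r\to0$. Then $a_0=N$ and $x_0+y_0>\Pi>1/2$, contradicting Lemma~\ref{lem:disc}(a). Therefore $w_0=v_0<v_1\le\Pi/r$ for small $r$. It follows that $b_1=a_0/2-Y_0/a_0$, which is \eqref{origin}. These solutions are thus equilibria with $a_0\to\infty$, and Lemma~\ref{lem:disc}(b) applies. Since $x_0+y_0=\Pi$, Lemma~\ref{lem:disc}(a) also shows that $ra_0$ stays away from zero.

(ii) In any equilibrium $x_0=\Pi-y_0\le\frac12-y_0$. By \eqref{back}, $a_s\le1-\sqrt{2y_0}$ for all $s$. In view of detailed balance, it suffices to show that $y_0$ stays away from zero as $r\to0$.

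Suppose $y_0\to0$ along a sequence. At an index where $b_s$ is largest, \eqref{F} and $a_s\le1$ give $b_s^2\le2y_0$. So $\sup_sb_s\to0$. Also $X_s\to\pi_s\ge0$ for each fixed $s$. Choose $s\ge1$ with $\pi_s>0$. Applying \eqref{L} at $s,s-1,\dots,1$ gives $\liminf a_0>0$. But then $y_0=\pi_0+a_0^2/2-a_0b_1$ does not tend to zero, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
\begin{proof}
By Lemma~\ref{lem:disc}(b), it is enough to show that $a_0\to\infty$. Suppose instead that $a_0=O(1)$ and $y_0\to\rho$ along a subsequence. Then $a_0b_1=O(1)$ by \eqref{origin}, and $a_1=O(1)$ by \eqref{L}. Hence $x_0\to\Pi-\rho$ and $J_0\to J:=\Pi-2\rho$.

\emph{Cases (ii) and (iii).} If $\rho>\pi_0$, then $h=Y_0>0$ eventually and Lemma~\ref{lem:level} applies. So in any event $\rho\le\pi_0+2\eps$, that is, $J\ge D-4\eps$. In case (ii) this gives $J>25/2$. In case (iii) it gives $J>1/2$ and $\Pi-\rho>\Pi/2>62$. Both contradict Lemma~\ref{lem:joint}.

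\emph{Case (i).} Here $D\ge50$, and $J\le25/2$ by Lemma~\ref{lem:joint}. Thus $\rho-\pi_0=(D-J)/2\ge18.75$. In particular $h>0$, so $a_0>0$ and $Q_1<R_0/2$. We show that for each fixed $s$, eventually
\begin{equation}\label{ind}
R_s-Q_{s+1}\ge R_0/2,\qquad Q_{s+1}\le(2/3)^sR_0/2.
\end{equation}
Note that \eqref{ind} implies $a_s>0$ and $u_s\le(2/3)^s$, and that it holds for $s=0$.

Assume \eqref{ind} for all indices below $s$. By \eqref{grow}, both $rv_s$ and $rw_s$ tend to $\rho$. Hence eventually $Y_s\ge18.5$, and \eqref{bmin} gives $b_s^2/2>13$. On the other hand,
\[X_s-Y_s=\pi_s+\pi_{-s}-2\rho+o(1)\le J+o(1)<13.\]
By \eqref{RQ},
\[(R_s-Q_{s+1})-(R_{s-1}-Q_s)=\mu_s\big(\tfrac12a_s^2+\tfrac12b_s^2-X_s+Y_s\big)\ge0,\]
and $Q_{s+1}\le\frac23Q_s$ by \eqref{Qdec}. This proves \eqref{ind}. Lemma~\ref{lem:disc}(c) now gives $\rho=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comp}}
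\begin{proof}
It suffices to obtain $\mu_0\ge1-5\omega$ for $\omega\in(0,1/2)$. Let $K=\max\{\Pi,2\}$. Choose $\xi>0$ with $P(\xi)\le\pi_0+\omega/8$. Then choose $\delta\in(0,\omega/8)$ and $\gamma>0$ such that
\[P(-\xi/2)\le\pi_0-3\delta,\qquad \pi_0+\delta<\Pi,\qquad D+2\delta\le\tfrac12-4\gamma.\]
These constants do not depend on $\lambda$. Put $n=\lceil\xi/(2\ln\lambda)\rceil$, which is large when $\lambda$ is close to $1$. Below, $\lambda$ is fixed close to $1$ and then $r$ is taken small.

Apply Lemma~\ref{lem:fix}(a) with $\Phi=(z,z)$, where $z$ is the projection of $w_0+h-Y_0$ onto $[(\pi_0-\delta)/r,(\pi_0+\delta)/r]$. We obtain a solution with $v_0=w_0$ and $|Y_0|\le\delta$ for which one of the following holds:
\begin{equation}\label{cases}
h=Y_0,\qquad h>Y_0=\delta,\qquad h<Y_0=-\delta.
\end{equation}
In each case the solution is monotone by Lemma~\ref{lem:fix}(b). By the choice of constants,
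\begin{equation}\label{choice}
X_s\le\omega/4\quad\text{for }s\le2n-2,\qquad y_0-\pi_{-s}\ge2\delta\quad\text{for }s\ge n.
\end{equation}

\smallskip\noindent\emph{Step 1. The intensities are bounded up to a gap of order $1/r$.}
We have $J_0\le\Pi-2y_0\le\frac12-4\gamma$. By \eqref{ba}, there is $c_0>0$ such that $J_s\le\frac12-2\gamma$ for $s\le c_0/r$. Choose $S\ge2$ with $\pi_{-S}\le\gamma$, and let $t\ge S$ be the first index with $y_t\le2\gamma$. Then $Y_j\ge\gamma$ on $[S,t)$.

If $t>c_0/r$, Lemma~\ref{lem:bound} bounds $a_s$ for $S\le s\le c_0/(2r)$. Otherwise $x_{t+2}=J_t+y_t\le\frac12$. By \eqref{back}, the $a_j$ with $j\ge t-2$ are then bounded by a constant, and Lemma~\ref{lem:bound} with $m=t-2$ bounds $a_s$ for $S\le s\le t-2$. In both cases \eqref{back} covers $s<S$, and \eqref{ba} shows that $b_s=O(1)$ for $s\le c_0/(2r)-1$.

Hence there is $c_1>0$ such that $y_s\ge y_0-\delta$ for $s\le2c_1/r$. By \eqref{choice}, $Y_s\ge\delta$ for $n\le s\le2c_1/r$. Put $N=\lfloor c_1/r\rfloor$. A second application of Lemma~\ref{lem:bound} gives
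\begin{equation}\label{mid}
Y_s\ge\delta,\qquad a_s\le M,\qquad \beta_\delta\le b_s\le M+2\sqrt K\qquad\text{for }n\le s\le N.
\end{equation}
Here $M$ depends only on $\delta$ and $K$, and not on $\lambda$.

\smallskip\noindent\emph{Step 2. We have $a_s\le\omega$ for $s\le n$.}
Suppose $a_n\ge\omega$. By \eqref{choice}, \eqref{contr} and induction, $a_s\ge\omega$ and $u_s\le\frac23u_{s-1}$ for $n<s\le2n-2$. By \eqref{mid},
\[\beta_\delta/M\le u_{2n-2}\le(2/3)^{n-2}(M+2\sqrt K)/\omega,\]
which is false when $n$ is large. So $a_n<\omega$. The claim follows from \eqref{back} and \eqref{choice}, since $\omega/4+\omega^2/2\le\omega$.

\smallskip\noindent\emph{Step 3. The solution is an equilibrium.}
If the second case of \eqref{cases} occurred along a sequence $r\to0$, Lemma~\ref{lem:level} would give $\delta\le2\eps$. This is false for $\lambda$ close to $1$.

In the third case $a_0b_1>\delta$, so $b_1>\delta$. Let $n'$ be the last index with $\pi_{-n'}\ge\pi_0-\delta$. Then $n'<n$, and $n'\to\infty$ as $\lambda\downarrow1$. For $1\le s\le n'$ we have $Y_s\le0$, so \eqref{F} and Step 2 give $b_{s+1}\ge2b_s$. Thus $b_{n'}\ge2^{n'-1}\delta$, whereas $b_{n'}\le1+2\sqrt K$ by \eqref{ba}. This too is impossible for $\lambda$ close to $1$. Hence $h=Y_0$.

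\smallskip\noindent\emph{Step 4. The stationary law.}
By Step 2, $\mu_s\le2\omega^s$ for $1\le s\le n$, and these terms sum to at most $4\omega$. By \eqref{mid} and \eqref{Qdec},
\[\sum_{s=n}^N\mu_s\le\frac{Q_n}{\beta_\delta(1-\theta_\delta)}\le C\omega^n,\qquad Q_N\le e^{-c_2/r},\]
where $C$ does not depend on $\lambda$ or $r$, and $c_2>0$ does not depend on $r$. For $\lambda$ close to $1$ we have $C\omega^n\le\omega/2$. It remains to show that $\sum_{s\ge N}\mu_s\to0$ as $r\to0$.

Choose $\zeta\in(0,1/2)$ with $3\zeta<c_2$, and $\delta'\in(0,\delta/2)$ with $2C_\zeta\delta'\le\zeta$. Let $t_1$ be the first index with $y_{t_1}\le2\delta'$. Then $t_1>N$ by \eqref{mid}, and $Y_s\ge\delta'$ on $[N,t_1)$ for small $r$. By \eqref{Qdec}, the mass of $[N,t_1)$ is $O(e^{-c_2/r})$. Since $\mu_{s+1}\le a_s\mu_s$ and $a_s\le K/r$, the mass of $[N,t_1+2]$ is $O(r^{-3}e^{-c_2/r})$.

By Lemma~\ref{lem:cheap}, $x_{t_1+2}\le\frac12+2\zeta$. Let $t_2\ge t_1+2$ be the first index with $x_{t_2}\le\frac12-\zeta$. By \eqref{back}, $a_j\le1-\sqrt{2\zeta}$ for $j\ge t_2-1$. It follows that $\sum_{t_1+2\le j<t_2}a_j\le3\zeta/r+1$. Using $a_j\le\frac12e^{a_j}$ for $j<t_2$, we conclude that
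\[\sum_{s\ge t_1+2}\mu_s=O\big(\mu_{t_1+2}\,e^{3\zeta/r}\big)=O\big(r^{-3}e^{-(c_2-3\zeta)/r}\big)\to0.\]
Therefore $\mu_0\ge1-5\omega$ for all small $r$.
\end{proof}

\end{document}
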